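\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\step}[2]{\medskip\noindent\underline{\bf Step #1}: {\it #2}\par\smallskip}

\title{A Necessary and Sufficient Condition for the Equality of Solutions of Max-Min and Min-Max Systems with Variable Switching Costs}
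\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the min-max and max-min systems of variational inequalities of a zero-sum switching game. The switching costs are non-negative continuous functions of time and state, and no loop condition is imposed. From the costs we build an explicit set $\cN$ of points where a stalemate can occur. For $\mathcal C^{1,2}$ costs, the limits of the two penalization schemes coincide for all payoffs if and only if the diffusion spends zero time in $\cN$. When only one player has regular costs, we obtain a necessary and sufficient condition of Mokobodzki type. For merely continuous costs, the limits coincide whenever $\cN$ is semipolar; for Brownian motion this is optimal among closed exceptional sets. In particular the non free loop property alone implies the equality of the two solutions, which answers a question of Djehiche, Hamad\`ene and Morlais.
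\end{abstract}

\section{Introduction}
Let $\Gamma^1,\Gamma^2$ be the finite sets of modes of two players and let $\Gamma=\Gamma^1\times\Gamma^2$. We are concerned with two systems for $v=(v^{ij})_{(i,j)\in\Gamma}$ on $[0,T]\times\R^k$, the min-max system
\begin{equation}\label{minmax}
\min\big\{v^{ij}-L^{ij}(v);\ \max\{v^{ij}-U^{ij}(v);\ \cA^{ij}(v)\}\big\}=0,\qquad v^{ij}(T,\cdot)=h^{ij},
\end{equation}
and the max-min system
\begin{equation}\label{maxmin}
\max\big\{v^{ij}-U^{ij}(v);\ \min\{v^{ij}-L^{ij}(v);\ \cA^{ij}(v)\}\big\}=0,\qquad v^{ij}(T,\cdot)=h^{ij}.
\end{equation}
Here $\cA^{ij}(v)=-\partial_tv^{ij}-\cL v^{ij}-f^{ij}(t,x,v,\sigma^\top D_xv^{ij})$, the obstacles are
\[
L^{ij}(v)=\max_{i'\ne i}\{v^{i'j}-\ul g_{ii'}(t,x)\},\qquad U^{ij}(v)=\min_{j'\ne j}\{v^{ij'}+\bar g_{jj'}(t,x)\},
\]
and $\cL$ is the generator of the diffusion
\[
X^{t,x}_s=x+\int_t^sb(r,X^{t,x}_r)dr+\int_t^s\sigma(r,X^{t,x}_r)dB_r,\qquad s\in[t,T].
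\]

These are the Isaacs equations of a zero-sum switching game. Such games have been studied by PDE methods \cite{IK,EM} and by reflected backward stochastic differential equations (BSDEs) \cite{HT,DHM,HMM}; see \cite{HZ} for non-local operators. The usual hypothesis is the \emph{non free loop property}: along any loop of switches, and at every point $(t,x)$, the two players pay different amounts. It excludes, for instance, two players with identical costs.

Under this property, Djehiche, Hamad\`ene and Morlais \cite{DHM} proved that (\ref{minmax}) and (\ref{maxmin}) have unique solutions $\bar v$ and $\ul v$, which are the two iterated limits of a doubly penalized scheme. They asked whether $\bar v=\ul v$. Djehiche, Hamad\`ene, Morlais and Zhao \cite{DHMZ} proved it under three further hypotheses: the costs of one player are $\mathcal C^{1,2}$ with derivatives of polynomial growth, these costs satisfy a strict triangle inequality, and $f$ is bounded in $(y,z)$. We know of no later paper which removes them.

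The two iterated limits exist for all non-negative continuous costs. Our objective is to find the costs for which they agree whatever the payoffs $f,h$. The answer depends on the configurations in which both players keep switching at the same instant and neither can end the exchange. We call them stalemates, and denote by $\cN$ the set of points $(t,x)$ where one is possible. We prove the following.
\begin{itemize}
\item[(a)] If all the costs are $\mathcal C^{1,2}$, equality holds for all payoffs if and only if the diffusion spends zero time in $\cN$.
\item[(b)] If the costs of one player are $\mathcal C^{1,2}$, as in \cite{DHMZ}, it holds if and only if no continuous semimartingale lying between the obstacles spends positive time in a stalemate.
\item[(c)] If the costs are only continuous, it holds as soon as $\cN$ is semipolar.
\end{itemize}
The non free loop property implies $\cN=\emptyset$, so that (c) answers the question of \cite{DHM} without any of the three hypotheses of \cite{DHMZ}.

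We use two earlier ideas. Following the maximum of a difference of solutions along the active switches is the classical device of the comparison theorems \cite{IK,DHM}. Estimating $v^{ij}-v^{ij'}$ uniformly in the action of the first player is the key step of \cite{DHMZ}.

Section 2 introduces the penalized scheme and the stalemates. Section 3 contains the main theorem and its proof. In Section 4 we return to the viscosity solutions and show by examples that the hypotheses are sharp. The compactness estimates on the scheme are proved in the Appendix.

\section{Notations and first results}
Each of $\Gamma^1,\Gamma^2$ has at least two elements. Points of $\Gamma$ are written $a=(i,j)$, and $|y|=\max_a|y^a|$ for $y\in\R^\Gamma$. The class of functions of polynomial growth is $\Pi_g$. The process $B$ is a $d$-dimensional Brownian motion and $(\cF_s)$ is its completed filtration. We write $X$ for $X^{t,x}$ when $(t,x)$ is fixed. Two assumptions are always in force.
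\begin{itemize}
\item[\bf(H0)] $b$ and $\sigma$ are continuous, and Lipschitz in $x$ uniformly in $t$.
\item[\bf(HC)] The costs $\ul g_{ii'}$ and $\bar g_{jj'}$ are non-negative, continuous and in $\Pi_g$.
\end{itemize}
By \emph{payoffs} we mean a pair $(f,h)$ satisfying the following conditions of \cite{DHM,DHMZ}.
\begin{itemize}
\item[\bf(H1)] $f^a(t,x,y,z)$ is continuous in $(t,x)$ uniformly in $(y,z)\in\R^\Gamma\times\R^d$, $f^a(\cdot,\cdot,0,0)\in\Pi_g$, and $|f^a(t,x,y,z)-f^a(t,x,y',z')|\le C_f(|y-y'|+|z-z'|)$.
\item[\bf(H2)] $f^a$ is non-decreasing in $y^{a'}$ for $a'\neq a$.
\item[\bf(H3)] $h$ is continuous, belongs to $\Pi_g$, and $L^a(h)\le h^a\le U^a(h)$ at time $T$.
\end{itemize}

\subsection{Stalemates}
Fix $(t,x)$ and $y\in\R^\Gamma$. There are two kinds of \emph{moves}, each with a \emph{slack}:
\[
\begin{array}{lll}
\text{1-move:}&(i,j)\to(i',j),\ i'\neq i,&\text{with slack } y^{ij}-y^{i'j}+\ul g_{ii'}(t,x);\\[2pt]
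\text{2-move:}&(i,j)\to(i,j'),\ j'\neq j,&\text{with slack } y^{ij'}-y^{ij}+\bar g_{jj'}(t,x).
\end{array}
\]
Let $\cD(t,x)$ be the set of $y$ for which all slacks are non-negative, that is, $L^a(y)\le y^a\le U^a(y)$ for all $a$. It is closed, convex and contains $0$. For $y\in\cD(t,x)$, a $p$-move ($p=1,2$) with zero slack is called a \emph{$p$-arrow}. The arrows form a directed graph $\cE(t,x,y)$ on $\Gamma$. A \emph{$p$-path} is a path of $p$-arrows, possibly of length zero. A \emph{recurrent class} is a minimal non-empty subset of $\Gamma$ which no arrow leaves.

\begin{defn}
A \emph{stalemate} is a recurrent class which contains a 1-arrow and a 2-arrow. We denote by $\Sigma$ the set of $(t,x,y)$ such that $y\in\cD(t,x)$ and $\cE(t,x,y)$ has a stalemate, and we set
\[
\cN=\{(t,x):\ (t,x,y)\in\Sigma\text{ for some }y\}.
\]
\end{defn}
Both sets are $\sigma$-compact and depend only on the costs. To decide whether $(t,x)\in\cN$ one has to examine finitely many systems of linear equations and inequalities.

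The cost of a simple loop of moves is the sum of the $\bar g$ over its 2-moves minus the sum of the $\ul g$ over its 1-moves. The next two conditions are assumed only where stated.
\begin{itemize}
\item[\bf(H4)] (Non free loop property.) At every $(t,x)$, every simple loop has non-zero cost.
\item[\bf(H4$'$)] The same holds for the loops made of moves of a single player.
\end{itemize}
A stalemate contains a simple loop of arrows, and summing the slacks shows that this loop has zero cost. Hence (H4) implies $\cN=\emptyset$.

For $a=(i,j)$ and $a'=(i',j')$, let $G(a,a')$ be the least $\ul g$-cost of a path from $i$ to $i'$ plus the least $\bar g$-cost of a path from $j'$ to $j$, at the point $(t,x)$. Then $G(a,a)=0$, $G$ satisfies the triangle inequality, and
\begin{equation}\label{dist}
y\in\cD(t,x)\iff y^{a'}-y^a\le G(a,a')\quad\text{for all }a,a'.
\end{equation}

\begin{lem}\label{mid}
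Let $y,y'\in\cD(t,x)$ be such that $(t,x,\frac{y+y'}2)\notin\Sigma$. There is a non-empty set $S$ of maximizers of $a\mapsto y^a-y'^a$ for which one of the following holds:
\begin{itemize}
\item[(i)] no 1-arrow of $y$ leaves $S$, and no 2-arrow of $y'$ starts in $S$;
\item[(ii)] no 2-arrow of $y'$ leaves $S$, and no 1-arrow of $y$ starts in $S$.
\end{itemize}
\end{lem}
\begin{proof}
The arrows of the midpoint are those common to $y$ and $y'$. Let $a$ be a maximizer and $a\to a'$ a 1-move. Its slack for $y$ exceeds its slack for $y'$ by $(y-y')^a-(y-y')^{a'}\ge0$. If it is an arrow of $y$, it is therefore an arrow of the midpoint, and $a'$ is a maximizer. The same is true of a 2-arrow of $y'$ starting at $a$. Thus no arrow of the midpoint leaves the set of maximizers, which then contains a recurrent class $S$ of the midpoint. We get (i) if $S$ contains no 2-arrow of the midpoint, and (ii) if it contains no 1-arrow.
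\end{proof}

\begin{lem}\label{part}
Every stalemate $S$ has a partition $S=S_1\cup S_2$ such that a 1-path leads from each point of $S_1$ to $S_2$, and a 2-path leads from each point of $S_2$ to $S_1$.
\end{lem}
\begin{proof}
If $(i,j)\to(i',j)$ and $(i,j)\to(i,j')$ are arrows, the slacks of $(i,j')\to(i',j')$ and $(i',j)\to(i',j')$ add up to zero, so these moves are arrows too. By induction we obtain:
\begin{itemize}
\item[$(*)$] if a 1-path leads from $(i,j)$ to $(i',j)$ and a 2-path from $(i,j)$ to $(i,j')$, then a 1-path leads from $(i,j')$ to $(i',j')$ and a 2-path from $(i',j)$ to $(i',j')$.
\end{itemize}
Call $a$ $p$-recurrent if every $p$-path from $a$ can be continued to a $p$-path ending at $a$. From any point, a $p$-path leads to a $p$-recurrent point. If no point of $S$ is both 1-recurrent and 2-recurrent, we take for $S_2$ the set of 1-recurrent points of $S$.

Otherwise let $(i,j)\in S$ be both. Let $I\times\{j\}$ and $\{i\}\times J$ be the sets which it reaches by 1-paths and by 2-paths. By $(*)$, applied twice, any two points of $I\times J$ with the same second coordinate are joined by a 1-path. Likewise, any two with the same first coordinate are joined by a 2-path. Let $(i',j')\in I\times J$ and let $(i',j')\to(i'',j')$ be an arrow. A 2-path leads from $(i',j')$ to $(i',j)$, so $(*)$ gives a 1-path from $(i',j)$ to $(i'',j)$, and $i''\in I$. In the same way no 2-arrow leaves $I\times J$. Hence $S=I\times J$, and $|I|,|J|\ge2$ because $S$ is a stalemate. We take $S_1=\{(i,j)\}\cup\big((I\setminus\{i\})\times(J\setminus\{j\})\big)$.
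\end{proof}

\subsection{The penalized scheme}
For continuous semimartingales, $d\xi\ge d\xi'$ means that $\xi-\xi'$ is non-decreasing. The letter $K$ denotes constants which may change from line to line and never depend on the penalization parameters.

\begin{lem}\label{max}
(i) Let $\xi=\max_q\xi^q$ be the maximum of finitely many continuous semimartingales, and let $\iota_s$ be the first maximizing index. Then $d\xi\ge\sum_q\ind_{\{\iota=q\}}d\xi^q$.

(ii) Let $d\xi\ge-K(\alpha+|\zeta|)ds+\zeta dB$ on $[t,\tau]$, with $\alpha\ge0$ and $\zeta$ square integrable. If $\xi\ge0$, then $d(\xi^2)\ge-(2K\alpha\xi+K^2\xi^2)ds+2\xi\zeta dB$. If $|\xi|\le K$, then $\E\int_t^\tau|\zeta|^2ds\le K'(1+\E\int_t^\tau\alpha\,ds)$, where $K'$ depends only on $K$ and $T$.
\end{lem}
\begin{proof}
As $\xi-\xi^q\ge0$, Tanaka's formula shows that $\int\ind_{\{\xi=\xi^q\}}d(\xi-\xi^q)$ is non-decreasing. Integrating $\ind_{\{\iota=q\}}$ and summing over $q$ gives (i). For (ii), apply It\^o's formula to $\xi^2$ and to $(K+\xi)^2$, and use Young's inequality.
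\end{proof}

Set $P^a(y)=(L^a(y)-y^a)^+$ and $Q^a(y)=(y^a-U^a(y))^+$, the point $(t,x)$ being understood. These are the largest negative parts of the slacks of the 1-moves and of the 2-moves starting at $a$. Since $\ul g$ does not depend on the mode of the second player,
\begin{equation}\label{mono}
P^{ij}(y)\le P^{il}(y')\quad\text{whenever $i$ maximizes } i'\mapsto y^{i'j}-y'^{\,i'l}.
\end{equation}
Following \cite{DHM}, for $n,m\ge1$ let $(Y,Z)=(Y^{n,m},Z^{n,m})$ solve the Lipschitz BSDE
\begin{equation}\label{pen}
dY^a_s=-\big[f^a(s,X_s,Y_s,Z^a_s)+nP^a(Y_s)-mQ^a(Y_s)\big]ds+Z^a_sdB_s,\qquad Y_T=h(X_T).
\end{equation}
Then $Y^{n,m}_s=v^{n,m}(s,X_s)$, where $v^{n,m}$ is continuous, non-decreasing in $n$ and non-increasing in $m$ (\cite[Proposition 3.1]{DHM}, whose proof uses no loop condition).

Put $\xi=|Y|$. As the costs are non-negative, $P^a(Y)=0$ when $Y^a=\xi$, and $Q^a(Y)=0$ when $Y^a=-\xi$. Lemma \ref{max} thus applies with $\alpha=\xi+|f(s,X_s,0,0)|$. Gronwall's lemma and the moment bounds on $X$ give, for some $p\ge 1$,
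\begin{equation}\label{bound}
\sup_{n,m}|v^{n,m}(t,x)|\le K(1+|x|^p).
\end{equation}
We can therefore define
\begin{equation}\label{limits}
\bar v=\lim_{m\to\infty}\lim_{n\to\infty}v^{n,m}\ \ge\ \ul v=\lim_{n\to\infty}\lim_{m\to\infty}v^{n,m}.
\end{equation}
Under (H4), these are the unique continuous viscosity solutions in $\Pi_g$ of (\ref{minmax}) and (\ref{maxmin}) respectively (\cite{DHM}; see also \cite[Section 2]{DHMZ}).

Changing $Y$ into $-Y$ and exchanging the players preserves our assumptions and the stalemates, and turns $(\bar v,\ul v)$ into $(-\ul v,-\bar v)$. We refer to this as \emph{symmetry}.

\begin{prop}\label{conv}
Fix payoffs and $(t,x)$. There are continuous adapted processes $\bar Y\ge\ul Y$ on $[t,T]$, with values in $\cD(s,X_s)$, such that $\bar Y_t=\bar v(t,x)$, $\ul Y_t=\ul v(t,x)$, $\bar Y_T=\ul Y_T$, and
\[
\E\sup_s|Y_s^{n_r,m_r}-\bar Y_s|^2+\E\sup_s|Y_s^{n'_r,m'_r}-\ul Y_s|^2\to0
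\]
for some sequences $n_r,m_r,n'_r,m'_r\to\infty$.
\end{prop}
The proof is given in the Appendix.

\section{Equality of the min-max and max-min solutions}
A Borel set $N\subset[0,T]\times\R^k$ is of \emph{zero potential} if, for every $(t,x)$, the set $\{s\in[t,T]:(s,X^{t,x}_s)\in N\}$ is a.s.\ Lebesgue negligible. We call $N$ \emph{semipolar} if, for every $(t,x)$, this set is a.s.\ at most countable.

A cost $g$ is \emph{regular} if, for every $(t,x)$ and $R>|x|$, there is a constant $K$ such that $g(s,X_s)-Ks$, stopped at
\[
\rho_R=\inf\{s\ge t:|X_s|\ge R\}\wedge T,
\]
is a supermartingale. Functions of class $\mathcal C^{1,2}$ are regular, with no growth condition on their derivatives. So are their finite minima, and the continuous non-increasing functions of time.

We compare two properties of the costs.
\begin{itemize}
\item[\bf(EQ)] $\bar v=\ul v$ for all payoffs $(f,h)$.
\item[\bf(M)] For every $(t,x)$ and every continuous semimartingale $(\Psi_s)_{s\in[t,T]}$ with $\Psi_s\in\cD(s,X_s^{t,x})$,
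\[
\int_t^T\ind_\Sigma(s,X^{t,x}_s,\Psi_s)ds=0\quad\text{a.s.}
\]
\end{itemize}
Like Mokobodzki's condition for doubly reflected BSDEs, (M) is a statement on the semimartingales which fit between the obstacles. It holds whenever $\cN$ is of zero potential. Here is the main result.

\begin{thm}\label{main}
Assume (H0) and (HC).
\begin{itemize}
\item[(i)] (EQ) implies (M). More precisely, if (M) fails, then $\bar v\ne\ul v$ for some bounded payoffs with $f$ independent of $(y,z)$.
\item[(ii)] If the costs of one player are regular, (EQ) is equivalent to (M).
\item[(iii)] If the costs of both players are regular, (EQ) holds if and only if $\cN$ is of zero potential.
\item[(iv)] If $\cN$ is semipolar, (EQ) holds.
\end{itemize}
\end{thm}

Since (H4) implies $\cN=\emptyset$, part (iv) contains the answer to the question of \cite{DHM}.

\begin{cor}
Under (H0), (HC) and (H1)--(H4), the unique solutions of (\ref{minmax}) and (\ref{maxmin}) are equal.
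\end{cor}

The proof of the theorem has five steps. Steps 1--3 prove the sufficient conditions, Step 4 proves (i), and Step 5 completes (iii). In Steps 1--3 we fix payoffs, $(t,x)$ and $\rho=\rho_R$. With $\lambda=2C_f+C_f^2$, we put
\[
\Psi=\frac{\bar Y+\ul Y}2,\qquad \Delta=\max_a(\bar Y^a-\ul Y^a)=|\bar Y-\ul Y|,\qquad H_s=\Delta_s^2+\lambda\int_t^s\Delta_u^2du .
\]
By (\ref{bound}), $\sup_sH_s$ is integrable.

\step{1}{An estimate away from the stalemates.}
Let $\theta\le\rho$ be a stopping time with $\P[\theta<\rho,\ (\theta,X_\theta,\Psi_\theta)\notin\Sigma]>0$. We claim that there is a stopping time $\tau$ such that
\begin{equation}\label{local}
\theta\le\tau\le\rho,\qquad\P[\tau>\theta]>0,\qquad \E H_\theta\le\E H_\tau .
\end{equation}
Apply Lemma \ref{mid} to $\bar Y_\theta$ and $\ul Y_\theta$. There is an event $A\in\cF_\theta$ of positive probability, contained in $\{\theta<\rho\}$, on which the same set $S$ and the same alternative occur. By symmetry we may assume that it is alternative (i).

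Consider the slacks for $\bar Y$ of the 1-moves leaving $S$, and the slacks for $\ul Y$ of the 2-moves starting in $S$. After shrinking $A$, they all exceed some constant $\delta>0$ at time $\theta$ on $A$. On $A$, let $\tau$ be the first time after $\theta$ at which one of them equals $\delta$, capped at $\rho$. Off $A$, let $\tau=\theta$. By continuity, $\tau>\theta$ on $A$.

Write $Y=Y^{n_r,m_r}$ and $Y'=Y^{n'_r,m'_r}$. Passing to a subsequence of $(n'_r,m'_r)$, we may assume $n'_r\ge n_r$. Let $\tau_r$ be the first time after $\theta$ at which $|Y-\bar Y|+|Y'-\ul Y|\ge\delta/2$, capped at $\tau$. Then $\P[\tau_r\ne\tau]\to0$.

At a time in $[\theta,\tau_r)$, let $a$ maximize $Y^a-Y'^a$ over $S$. We have $Q^a(Y')=0$. A 1-move from $a$ which leaves $S$ has positive slack for $Y$. One which stays in $S$ has at least as much slack for $Y$ as for $Y'$. Hence $n_rP^a(Y)\le n'_rP^a(Y')$. By (\ref{pen}) and Lemma \ref{max}(i), the process $\xi=\max_{a\in S}(Y^a-Y'^a)^+$ satisfies
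\[
d\xi\ge-C_f(|Y-Y'|+|\zeta|)ds+\zeta dB\quad\text{on }[\theta,\tau_r],
\]
where $\zeta$ is $Z^a-Z'^a$ for the selected index, or $0$ when the selected term is the constant $0$. Lemma \ref{max}(ii) gives
\[
\E[\ind_A\xi_\theta^2]\le\E\Big[\ind_A\Big(|Y_{\tau_r}-Y'_{\tau_r}|^2+\lambda\int_\theta^{\tau_r}|Y-Y'|^2ds\Big)\Big].
\]
On $A$ the set $S$ consists of maximizers of $\bar Y_\theta-\ul Y_\theta$, so $\xi_\theta\to\Delta_\theta$ there. Letting $r\to\infty$ we obtain (\ref{local}).

\step{2}{An estimate at all times, when one player has regular costs.}
By symmetry, suppose that the $\bar g_{jj'}$ are regular. We claim that $\Psi$ is a semimartingale, and that there is a non-negative $\kappa\in L^2(ds\otimes d\P)$ such that
\begin{equation}\label{global}
\E H_\theta\le\E\Big[H_\tau+\int_\theta^\tau\kappa_sds\Big]\qquad\text{for all stopping times }\theta\le\tau\le\rho .
\end{equation}
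We work on $[t,\rho]$, where $X$, the costs and all the $Y^{n,m}$ are uniformly bounded. By the Doob--Meyer decomposition, $d\bar g_{jj'}(s,X_s)\le Kds+\beta^{jj'}dB$ with $\beta^{jj'}$ square integrable. Let $\beta=\sum|\beta^{jj'}|$. For $Y=Y^{n,m}$ define
\[
\hat Y^{ij}_s=\min_{l,\pi}\{Y^{il}_s+\bar g_\pi(s,X_s)\},
\]
where $\pi$ runs over the simple paths from $j$ to $l$ in $\Gamma^2$, including the trivial one, and $\bar g_\pi$ is the total cost of $\pi$.

Let $(l,\pi)$ attain the minimum. Allowing non-simple paths does not change the minimum, so extending $\pi$ by one step cannot lower it. This says that $Q^{il}(Y)=0$. Moreover $\hat Y^{i'j}-Y^{i'l}\le\bar g_\pi$ for all $i'$, with equality at $i$. So $P^{ij}(\hat Y)\le P^{il}(Y)$ by (\ref{mono}). Lemma \ref{max}(i), applied to $-\hat Y^a$, now gives
\begin{equation}\label{hat}
d\hat Y^a\le\big[K(1+\beta+|\hat Z^a|)-nP^a(\hat Y)\big]ds+\hat Z^adB .
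\end{equation}
Here $\hat Z^{ij}$ is $Z^{il}$ plus the sum of the $\beta^{j'j''}$ along the selected path, and we used $|Z^{il}|\le|\hat Z^{ij}|+\beta$. By Lemma \ref{max}(ii), the processes
\[
\alpha^{n,m}=\Big(1+\beta+\sum_a|\hat Z^a|\Big)\ind_{[t,\rho]}
\]
are bounded in $L^2(ds\otimes d\P)$. We may assume that they converge weakly along both sequences of Proposition \ref{conv}, to $\bar\alpha$ and $\ul\alpha$.

The map $Y\mapsto\hat Y$ is Lipschitz and is the identity on $\cD(s,X_s)$. So $\hat Y^{n,m}$ has the same limits $\bar Y$ and $\ul Y$. By (\ref{hat}), the processes $\bar Y^a-K\int\bar\alpha\,ds$ and $\ul Y^a-K\int\ul\alpha\,ds$, stopped at $\rho_R$, are supermartingales. Almost surely $\rho_R=T$ for large $R$, so $\Psi$ is a semimartingale on $[t,T]$.

Next take $Y,Y'$ as in Step 1, with $n'_r\ge n_r$, and let $\xi=\max_{a\in\Gamma}(Y^a-\hat Y'^a)^+$. At a maximizer, $P^a(Y)\le P^a(\hat Y')$ by (\ref{mono}). From (\ref{pen}) and (\ref{hat}) we get
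\[
d\xi\ge-K(\alpha^{n'_r,m'_r}+|\zeta|)ds+\zeta dB .
\]
Since $\xi$ is bounded, Lemma \ref{max}(ii) yields $\E\xi_\theta^2\le\E[\xi_\tau^2+K\int_\theta^\tau\alpha^{n'_r,m'_r}ds]$. As $\xi\to\Delta$, this proves (\ref{global}) with $\kappa=K\ul\alpha$.

\step{3}{Proof of (iv) and of the sufficiency in (ii).}
Let $\eps>0$. We first construct a non-negative, non-decreasing, left-continuous process $V$ with $\E V_T\le\eps$ and the following property.
\begin{itemize}
\item[$(**)$] For each stopping time $\theta\le\rho$ with $\P[\theta<\rho]>0$, there is a stopping time $\tau\in[\theta,\rho]$ with $\P[\tau>\theta]>0$ and $\E[H_\theta+V_\theta]\le\E[H_\tau+V_\tau]$.
\end{itemize}
By Step 1, we need only consider the case where $(\theta,X_\theta,\Psi_\theta)\in\Sigma$ a.s.\ on $\{\theta<\rho\}$.

Suppose that one player has regular costs and that (M) holds. Since $\Psi$ is a semimartingale, the finite Borel measure $\nu(O)=\E\int_t^\rho\kappa_s\ind_O(s,X_s,\Psi_s)ds$ vanishes on $\Sigma$. Choose an open set $O\supset\Sigma$ with $\nu(O)\le\eps$, and put
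\[
V_s=\int_t^{s\wedge\rho}\kappa_u\ind_O(u,X_u,\Psi_u)du .
\]
Then $(**)$ follows from (\ref{global}), with $\tau$ the first exit time of $(s,X_s,\Psi_s)$ from $O$ after $\theta$, capped at $\rho$.

Suppose instead that $\cN$ is semipolar. An optional set with a.s.\ countable sections is, up to an evanescent set, a countable union of graphs of stopping times \cite[Chapter VI]{Del}. Let $(T_q)_{q\ge1}$ be such times for $\{(s,\omega):(s,X_s)\in\cN\}$, and put
\[
V_s=\eps\sum_q2^{-q}\ind_{\{T_q<s\}} .
\]
For some $q$, the event $\{\theta=T_q<\rho\}$ has positive probability. On it, let $\tau$ be the first time after $\theta$ at which $|H-H_\theta|=\eps2^{-q}$, capped at $\rho$. Elsewhere let $\tau=\theta$. On that event $V_\tau-V_\theta\ge\eps2^{-q}$, which gives $(**)$.

We conclude by the ordering argument of Brezis and Browder \cite{BB}. For stopping times bounded by $\rho$, write $\theta\preceq\tau$ if $\theta\le\tau$ and $\E[H_\theta+V_\theta]\le\E[H_\tau+V_\tau]$. Fix $s\in[t,T]$ and let $\theta_0=s\wedge\rho$. Choose inductively $\theta_{q+1}\succeq\theta_q$ with
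\[
\E\theta_{q+1}\ge\sup\{\E\tau:\tau\succeq\theta_q\}-2^{-q}.
\]
By left-continuity and dominated convergence, $\theta_\infty=\lim\theta_q$ satisfies $\theta_\infty\succeq\theta_q$ for all $q$. If $\tau\succeq\theta_\infty$, then $\E\tau\le\E\theta_{q+1}+2^{-q}$ for all $q$, so $\tau=\theta_\infty$. By $(**)$ we must have $\theta_\infty=\rho$. Hence $\E H_{s\wedge\rho}\le\E H_\rho+\eps$.

Let $\eps\to0$ and then $R\to\infty$. Since $\Delta_T=0$, we find $\E\Delta_s^2\le\lambda\int_s^T\E\Delta_u^2du$ for all $s\in[t,T]$. Gronwall's lemma gives $\Delta_t=0$, that is, $\bar v(t,x)=\ul v(t,x)$.

\step{4}{Proof of (i).}
Suppose that (M) fails for some $(t,x)$ and $\Psi$. We shall pay a reward $\delta$ on one part of a stalemate during a very short time, and show that it is collected in $\bar v$ but not in $\ul v$.

\emph{Localization.} There is a graph $\cE$ with a stalemate $S$ such that
\[
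\Theta=\{(s,\omega):\cE(s,X_s,\Psi_s)=\cE\}
\]
has positive measure. By Lebesgue's density theorem and Fubini's theorem, there is $u\in[t,T)$ for which
\[
A_0=\Big\{\omega:\ (u,\omega)\in\Theta,\quad\lim_{r\downarrow0}\frac1r\int_u^{u+r}\ind_{\Theta^c}(s,\omega)ds=0\Big\}
\]
has positive probability. Note that $A_0\in\cF_{u+}=\cF_u$. Choose $(x_0,y_0)$ in the support of the law of $(X_u,\Psi_u)$ given $A_0$, with $y_0\in\cD(u,x_0)$ and $\cE(u,x_0,y_0)=\cE$; almost every value of $(X_u,\Psi_u)$ on $A_0$ will do. Choose $\delta>0$ smaller than the slack at $(u,x_0,y_0)$ of each move leaving $S$, and set $\eps=\delta/10$.

Take $\mu\in(0,1)$ with $|y_0-\mu y_0|<\eps$. Each constraint defining $\cD$ bounds a difference of coordinates by a non-negative continuous cost. Hence $\mu y_0\in\cD(s,x')$ for all $(s,x')$ in a neighbourhood of $(u,x_0)$. Let $0\le\chi\le1$ be smooth, compactly supported in this neighbourhood, and equal to $1$ near $(u,x_0)$. Then $\phi=\chi\mu y_0$ belongs to $\cD$ everywhere.

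Let $O$ be an open neighbourhood of $(u,x_0,y_0)$ on which $\chi=1$, $|y-\phi|<\eps$, and the moves leaving $S$ have slack larger than $\delta$. The event $A=A_0\cap\{(u,X_u,\Psi_u)\in O\}$ has positive probability. We write $\E_A=\E[\,\cdot\,|A]$. On $A$, let $\tau>u$ be the first time, capped at $T$, at which $(s,X_s,\Psi_s)$ leaves $O$, or the sum of the total variations over $[u,s]$ of the finite variation parts of the $\Psi^a$ reaches $\eps$. The increments of the martingale part of $\Psi$ on $[u,\tau]$ are bounded. As $r\downarrow0$,
\[
w(r):=\delta\,\P[\tau<u+r\,|\,A]+\frac{2\delta}r\,\E_A\int_u^{u+r}\ind_{\Theta^c}ds\longrightarrow0 .
\]
Fix $r\in(0,T-u)$ with $w(r)\le\eps$, and put $\tau'=\tau\wedge(u+r)$.

\emph{The payoffs.} Let $S=S_1\cup S_2$ be given by Lemma \ref{part}. Let $\gamma$ be a non-increasing $\mathcal C^1$ function, equal to $\delta$ on $[0,u]$ and to $0$ on $[u+r,T]$, with $|\gamma'|\le2\delta/r$. We take
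\[
f^a=-(\partial_t+\cL)\phi^a+|\gamma'|\,\ind_{S_2}(a),\qquad h=\phi(T,\cdot).
\]
Let $Y=Y^{n,m}$. Since $\phi\in\cD$, we have $P^a(Y)=0$ at a maximizer of $Y^a-\phi^a$, and $Q^a(Y)=0$ at a minimizer. By Lemma \ref{max}(i), the processes $\max_a(Y^a-\phi^a)-\gamma$ and $\max_a(\phi^a-Y^a)$ are submartingales. They vanish at $T$, so
\begin{equation}\label{sandwich}
\phi^a(s,X_s)\le Y^a_s\le\phi^a(s,X_s)+\gamma(s).
\end{equation}
On $[u,\tau')$ the driver is just $|\gamma'|\ind_{S_2}(a)$.

For $p=1,2$ and $a\in S_p$, let $e_p^a$ be the least length of a $p$-path of $\cE$ from $a$ to $S\setminus S_p$. Put $e_p^a=0$ for $a\notin S_p$. Then $0\le e^a_p\le|\Gamma|$, and from each $a\in S_p$ starts a $p$-arrow $a\to a'$ of $\cE$ with $a'\in S$ and $e^{a'}_p=e_p^a-1$.

\emph{Upper bound on $\ul v$.} Let $\eta=2\delta/(rm)$ and $\xi=\max_a(Y^a-\Psi^a-\eta e_2^a)$. At a maximizer $a$,
\[
(Y-\Psi)^a-(Y-\Psi)^{a'}\ge\eta(e_2^a-e_2^{a'})\quad\text{for all }a'.
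\]
As $\Psi\in\cD$, this gives $P^a(Y)\le\eta|\Gamma|$. If moreover $a\in S_2$ and $(s,\omega)\in\Theta$, the 2-arrow described above has slack at most $-\eta$ for $Y$, so $mQ^a(Y)\ge|\gamma'|$. On $[u,\tau')$ the drift of $Y^a$ therefore satisfies
\[
-|\gamma'|\ind_{S_2}(a)-nP^a(Y)+mQ^a(Y)\ge-\frac{2\delta}r\ind_{\Theta^c}-n\eta|\Gamma| .
\]
The finite variation part of $\Psi$ contributes at most $\eps$, and $\xi_{\tau'}\le\eps+\delta\ind_{\{\tau<u+r\}}$ by (\ref{sandwich}). Lemma \ref{max}(i) gives
\[
\E_A\xi_u\le2\eps+w(r)+2\delta|\Gamma|\,n/m .
\]
Letting $m\to\infty$ and then $n\to\infty$, we obtain
\begin{equation}\label{low}
\E_A[\ul v^a(u,X_u)-\Psi^a_u]\le3\eps,\qquad a\in\Gamma .
\end{equation}

\emph{Lower bound on $\bar v$.} Now let $\eta=2\delta/(rn)$, $\Psi'=\Psi+\gamma\ind_S$ and $\xi=\max_a(\Psi'^a-Y^a-\eta e_1^a)$. On $[u,\tau']$ every 2-move has non-negative slack for $\Psi'$: only those leaving $S$ lose slack, and they lose at most $\delta$. Moves inside $S$ keep their slack. As before, at a maximizer $a$ we have $Q^a(Y)\le\eta|\Gamma|$, and $nP^a(Y)\ge|\gamma'|$ if $a\in S_1$ and $(s,\omega)\in\Theta$. The drift of $\gamma\ind_S(a)-Y^a$ is
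\[
-|\gamma'|\ind_{S_1}(a)+nP^a(Y)-mQ^a(Y)\ge-\frac{2\delta}r\ind_{\Theta^c}-m\eta|\Gamma| .
\]
Again $\xi_{\tau'}\le\eps+\delta\ind_{\{\tau<u+r\}}$ by (\ref{sandwich}), so $\E_A\xi_u\le2\eps+w(r)+2\delta|\Gamma|\,m/n$. Letting $n\to\infty$ and then $m\to\infty$, we obtain
\[
\E_A[\Psi_u^a+\delta-\bar v^a(u,X_u)]\le3\eps,\qquad a\in S .
\]
Adding (\ref{low}) gives $\E_A[(\bar v^a-\ul v^a)(u,X_u)]\ge\delta-6\eps>0$ for $a\in S$. This proves (i) and completes the proof of (ii).

\step{5}{Proof of (iii).}
In view of (ii), it remains to show that, for regular costs, (M) forces $\cN$ to be of zero potential.

Consider a set $\cE$ of moves. Ignoring orientations, choose a spanning tree and a root in each of its connected components in $\Gamma$. Assign a rational number to each root. Let $\phi(s,x')\in\R^\Gamma$ be the vector which takes these values at the roots and gives zero slack to the moves of the trees. Set
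\[
\psi^a=\max_{a'}\{\phi^{a'}-G(a,a')\}.
\]
By (\ref{dist}), $\psi\in\cD$ everywhere, and $\psi=\phi$ wherever $\phi\in\cD$. Each $\psi^a$ is a finite maximum of affine functions of the costs. So $\psi(s,X_s)$ is a continuous semimartingale, and by (M) the set
\[
N_\psi=\{(s,x'):(s,x',\psi(s,x'))\in\Sigma\}
\]
is of zero potential. There are countably many such $\psi$.

Now let $(s,x',y)\in\Sigma$, take $\cE=\cE(s,x',y)$, and choose the rational numbers close to the values of $y$ at the roots. Then $\phi(s,x')-y$ is small and is constant on each component. The arrows of $y$ remain arrows, and the other moves keep a positive slack. Hence $(s,x')\in N_\psi$. The sets $N_\psi$ thus cover $\cN$, and the theorem is proved. \qed

\section{Viscosity solutions and sharpness of the conditions}
\subsection{The link with the two systems}
If a player has a loop of zero cost, uniqueness may fail even in the one-player problem. We therefore assume (H4$'$) here. It puts no restriction on the loops involving both players. As in \cite{DHM}, a locally bounded function is a viscosity solution if its upper and lower semicontinuous envelopes are a subsolution and a supersolution respectively.

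\begin{prop}\label{visc}
Assume (H0), (HC), (H1)--(H3) and (H4$'$).
\begin{itemize}
\item[(i)] $\bar v$ is an upper semicontinuous viscosity solution of (\ref{minmax}), and $\ul v$ is a lower semicontinuous viscosity solution of (\ref{maxmin}).
\item[(ii)] The two systems have the same continuous viscosity solutions. Those in $\Pi_g$ lie between $\ul v$ and $\bar v$.
\end{itemize}
In particular, if $\bar v=\ul v$, this function is the unique continuous solution in $\Pi_g$ of each system.
\end{prop}
\begin{proof}
Under our assumptions, the one-player system
\begin{equation}\label{uni}
\min\{v^a-L^a(v);\ \cA^a(v)+mQ^a(v)\}=0,\qquad v(T,\cdot)=h,
\end{equation}
has a continuous solution $\bar v^m\in\Pi_g$, and its subsolutions in $\Pi_g$ lie below its supersolutions in $\Pi_g$ \cite{HM}. Moreover $\bar v^m=\lim_nv^{n,m}$ (\cite[Proposition 3.2]{DHM}, where only the loops of the first player are used).

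(i) As $\bar v^m\downarrow\bar v$, the function $\bar v$ is upper semicontinuous, and the half-relaxed limits of $\bar v^m$ are $\bar v$ and $\bar v_*$. By symmetry $\ul v$ is lower semicontinuous. Since $\ul v\le\bar v$ and both equal $h$ at $T$, the terminal conditions hold. We now use the usual stability argument together with (H2).

Suppose that a test function touches $\bar v^a$ strictly from above at a point where $\bar v^a>L^a(\bar v)$. At the nearby contact points for $\bar v^m$ the lower obstacle is inactive, so $\cA^a+mQ^a\le0$ there. In the limit, $\cA^a\le0$ and $\bar v^a\le U^a(\bar v)$. On the other side, $\bar v^a_*\ge L^a(\bar v_*)$ everywhere. If a test function touches $\bar v^a_*$ strictly from below at a point where $\bar v^a_*<U^a(\bar v_*)$, then $Q^a(\bar v^m)=0$ at the approximating contact points, and $\cA^a\ge0$ in the limit. So $\bar v$ solves (\ref{minmax}). The claim on $\ul v$ follows by symmetry.

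(ii) Let $v$ be a continuous solution of (\ref{minmax}). The points admitting a test function from a given side are dense. Hence $L^a(v)\le v^a\le\max\{L^a(v),U^a(v)\}$ everywhere. Suppose that $v^{ij}-v^{ij'}>\bar g_{jj'}$ at some point. Then $v^{ij}=v^{i'j}-\ul g_{ii'}$ for some $i'\neq i$, while $v^{ij'}\ge v^{i'j'}-\ul g_{ii'}$. It follows that $v^{i'j}-v^{i'j'}>\bar g_{jj'}$. Iterating, we find a loop of the first player with zero cost, contrary to (H4$'$). So $v\in\cD$ everywhere. By symmetry the same is true of the continuous solutions of (\ref{maxmin}).

For a continuous function with values in $\cD$, both systems reduce to the terminal condition and the viscosity inequalities
\begin{equation}\label{reduced}
\cA^a(v)\le0\ \text{ where }v^a>L^a(v),\qquad \cA^a(v)\ge0\ \text{ where }v^a<U^a(v).
\end{equation}
A solution in $\Pi_g$ is then a subsolution of (\ref{uni}) for every $m$. Hence $v\le\bar v$, and $v\ge\ul v$ by symmetry.
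\end{proof}

\subsection{Examples}
Let $\Gamma^1=\Gamma^2=\{1,2\}$ and let the costs be positive. A move and its reverse cannot both be arrows, so a stalemate is a directed loop through the four points of $\Gamma$. It follows that
\[
\cN=\{\ul g_{12}+\ul g_{21}=\bar g_{12}+\bar g_{21}\}.
\]

\begin{ex}[The role of the diffusion]
Let $k=1$, $\ul g_{12}=\ul g_{21}=1$ and $\bar g_{12}=\bar g_{21}=1+\frac12\sin x$. Then (H4) fails and $\cN=[0,T]\times\pi\mathbb Z$. By Theorem \ref{main}(iii), (EQ) holds if $X$ is a Brownian motion, and fails if $b=\sigma=0$.
\end{ex}

\begin{ex}[Rough costs can restore the equality]\label{rough}
Let $\bar g_{12}=\bar g_{21}=1$, $\ul g_{12}=1+w(t)$ and $\ul g_{21}=1-w(t)$, where $w$ is continuous and $|w|<1$. Then $\cN=[0,T]\times\R^k$. If $w$ is $\mathcal C^1$, (EQ) fails by Theorem \ref{main}(iii).

Now take for $w$ a small non-zero multiple of a typical path of a fractional Brownian motion of index $1/4$. By self-similarity, Fatou's lemma and Fubini's theorem, for a.e.\ $s$ and every $c>0$ the set $\{u>0:|w(s+u)-w(s)|\le cu^{1/3}\}$ has lower density $0$ at $0$. A continuous semimartingale $\xi$, in contrast, satisfies $\xi_{s+u}-\xi_s=o(u^{1/3})$ for a.e.\ $(s,\omega)$. Indeed its martingale part is a time-changed Brownian motion, and its bracket and finite variation part are differentiable a.e. By the density theorem, $\xi$ cannot agree with $1+w$ on a set of positive measure. In a stalemate, however, $\Psi^{2j}_s-\Psi^{1j}_s=1+w(s)$ for some $j$. So (M) holds, and (EQ) holds by Theorem \ref{main}(ii), although the non free loop property fails at every point.
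\end{ex}

The next result shows that part (iv) of Theorem \ref{main} is sharp.

\begin{prop}\label{sharp}
Let $X$ be a $k$-dimensional Brownian motion and let $N\subset[0,T]\times\R^k$ be closed and not semipolar. There are bounded, continuous, positive costs with $\cN=N$, and constant payoffs, for which $\bar v\neq\ul v$.
\end{prop}
\begin{proof}
A set which is semipolar in the sense of heat potential theory is visited at most countably often. So $N\cap\{0<t<T\}$ is not semipolar in that sense. It therefore carries a non-zero measure with compact support whose potential $p$, for the backward heat equation, is bounded and continuous \cite[Proposition 4.1 and Remarks 3.2]{HN}. We have $p\ge0$, $p\not\equiv0$ and $p(T,\cdot)=0$. Also $-(\partial_t+\cL)p\ge0$ in the viscosity sense, with equality off $N$. Choose $c>\sup p$ and set
\[
\ul g_{12}=\ul g_{21}=c-p,\qquad \bar g_{12}=\bar g_{21}=c-p+\min\{1,\operatorname{dist}(\cdot,N)\}.
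\]
Then $\cN=N$. Take $f=0$, $h^{11}=h^{22}=0$ and $h^{12}=h^{21}=c$. For $\mu\in[0,1]$ let
\[
v^{11}=v^{22}=\mu p,\qquad v^{12}=v^{21}=c-(1-\mu)p .
\]
This function belongs to $\cD$. Its diagonal entries lie on their lower obstacles and satisfy $\cA^a(v)\ge0$. The other entries satisfy $\cA^a(v)\le0$, with equality off $N$, and lie on their upper obstacles on $N$. So (\ref{reduced}) holds for every $\mu$, and Proposition \ref{visc} gives $\bar v^a-\ul v^a\ge p$.
\end{proof}

For $k=1$ and $N=[0,T]\times\{0\}$, one can take $p(t,x)=\E|x+B_{T-t}|-|x|$. The costs are then Lipschitz in $x$ and $\cN$ is of zero potential, so (M) holds while (EQ) fails. Thus the regularity assumption cannot be dropped from Theorem \ref{main}(ii).

\section{Conclusion}
When one player has regular costs, a class which contains that of \cite{DHMZ}, we have characterized the costs for which the min-max and max-min solutions agree for all payoffs. When both players do, the condition is that the diffusion spends no time in the explicit set $\cN$. Under the non free loop property, no regularity is needed.

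When neither player has regular costs, we have a necessary condition, (M), and a sufficient one, the semipolarity of $\cN$. Section 4 shows that neither is exact, and Example \ref{rough} shows that an exact condition cannot depend on $\cN$ and the diffusion alone. We do not give a characterization in that case.

\section{Appendix: proof of Proposition \ref{conv}}
Two estimates are needed, and both use the following localization. Given $R$ and $\eps>0$, choose a radius smaller than $1$ such that, whenever $|x|\le R$, each cost oscillates by at most $\eps$ on the closed ball $\mathcal B$ of that radius centred at $(t,x)$. Let $\tau$ be the exit time of $(s,X^{t,x}_s)$ from $\mathcal B$, capped at $T$. By (H0),
\begin{equation}\label{exit}
\sup_{t,\,|x|\le R}\P[\tau<(t+u)\wedge T]\to0\quad\text{as }u\downarrow0 .
\end{equation}
Write $Y=Y^{n,m}$. By (\ref{bound}), on $[t,\tau]$ we have $|Y|\le K_0$, $Q^a(Y)\le2K_0$ and $|f^a|\le K(1+|Z^a|)$. The constants depend on $R$, but not on $t,x,n,m$.

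\begin{lem}\label{constr}
As $m\to\infty$, $\sup_nQ^a(v^{n,m})\to0$ locally uniformly on $[0,T]\times\R^k$. By symmetry, the same holds for $\sup_mP^a(v^{n,m})$ as $n\to\infty$.
\end{lem}
\begin{proof}
Let $c_{jj'}=\max_{\mathcal B}\bar g_{jj'}$. For a path $\pi$ of length $q$ from $j$ to $l$ in $\Gamma^2$, with total cost $c_\pi$, put $W^i_\pi=Y^{ij}-Y^{il}-c_\pi$. Let $\Phi$ be the maximum of $0$ and of the $W^i_\pi/\sqrt q$, over all $i$ and all simple paths with $q\ge1$. Erasing a loop shortens a path and does not decrease $W^i_\pi$. So $W^i_\pi\le\sqrt q\,\Phi$ for every path, simple or not. On $[t,\tau]$ we have $Q^a(Y)\le\Phi+\eps$.

Let $(i,\pi)$ attain the maximum. Comparing $\pi$ with the path deprived of its first step, and with the paths extended by one step, we get
\[
Q^{ij}(Y)\ge(\sqrt q-\sqrt{q-1})\Phi,\qquad Q^{il}(Y)\le(\sqrt{q+1}-\sqrt q)\Phi+\eps .
\]
Also $P^{ij}(Y)\le P^{il}(Y)$ by (\ref{mono}). By strict concavity of the square root and Lemma \ref{max}(i), there is $c_0>0$, depending only on $|\Gamma^2|$, such that on $[t,\tau]$
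\[
d\Phi\ge\Big[m(c_0\Phi-\eps)-K\Big(1+\sum_a|Z^a|\Big)\Big]ds+d(\text{martingale}).
\]
Next let $J=\sum_a(K_0-Y^a)^2$. In It\^o's formula for $J$ the terms in $nP^a$ are non-negative, so
\[
dJ\ge\Big[\frac12\sum_a|Z^a|^2-Km\Big]ds+d(\text{martingale}).
\]
Put $\xi=\Phi+J/\sqrt m$. By Young's inequality and the boundedness of $J$,
\[
d\xi\ge[c_0m\xi-m\eps-K\sqrt m]ds+d(\text{martingale}).
\]
We multiply by $e^{-c_0m(s-t)}$ and take expectations. The process $\Phi$ is bounded, and $\Phi_\tau=0$ on $\{\tau=T\}$ by (H3). Hence
\[
\Phi_t\le\frac\eps{c_0}+\frac K{\sqrt m}+K\,\E\big[e^{-c_0m(\tau-t)}\ind_{\{\tau<T\}}\big].
\]
By (\ref{exit}) the last term tends to $0$ uniformly. As $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{lem}\label{almost}
For all $R$ and $\eps'>0$ there are $u_0>0$ and $n_0$ such that
\[
\big|v^{n,m}(t,x)-\E\,v^{n,m}(t',X^{t,x}_{t'})\big|\le\eps'
\]
whenever $n,m\ge n_0$, $|x|\le R$ and $t\le t'\le(t+u_0)\wedge T$.
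\end{lem}
\begin{proof}
Let $G_0$ be the function $G$ of (\ref{dist}), computed with the minima of the costs over $\mathcal B$. Fix $a$ and put $\xi=\max_{a'}\{Y^{a'}-G_0(a,a')\}$. By Lemma \ref{constr}, for large $n,m$ all the slacks of $Y$ are at least $-\eps$ on $[t,\tau]$. Summing along optimal paths gives
\[
Y^a\le\xi\le Y^a+2|\Gamma|\eps\quad\text{on }[t,\tau].
\]
The vector $G_0(a,\cdot)$ belongs to $\cD$ throughout $\mathcal B$. So $P^{a'}(Y)=0$ at a maximizer $a'$, by (\ref{mono}). Lemma \ref{max} gives $d\xi\ge-K(1+|\zeta|)ds+\zeta dB$ and $\E\int_t^\tau|\zeta|^2ds\le K$. Consequently
\[
Y^a_t\le\E Y^a_{\tau\wedge t'}+2|\Gamma|\eps+K\sqrt{u_0}\le\E Y^a_{t'}+2|\Gamma|\eps+K\sqrt{u_0}+K\,\P[\tau<t']^{1/2},
\]
where we used (\ref{bound}) in the last inequality. The opposite bound follows by symmetry. It remains to choose $\eps$, and then $u_0$ by means of (\ref{exit}).
\end{proof}

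\begin{proof}[Proof of Proposition \ref{conv}]
By (\ref{bound}), all the $Y^{n,m}$ are dominated by the square integrable variable $\Xi=K(1+\sup_s|X_s|^p)$. By (\ref{limits}) and dominated convergence, we can choose $n_r,m_r\to\infty$ such that $Y^r=Y^{n_r,m_r}$ converges to $\bar v(s,X_s)$ in $L^1(ds\otimes d\P)$ and $Y^r_t\to\bar v(t,x)$.

Let $\theta$ be a stopping time with values in $[t,T]$. By Lemma \ref{almost} and the strong Markov property, for large $r$ and all $u\le u_0$,
\[
\big|Y^r_\theta-\E[Y^r_{(\theta+u)\wedge T}|\cF_\theta]\big|\le\eps'\quad\text{on }\{|X_\theta|\le R\}.
\]
We average over $u\in[0,u_0]$ and use $Y^r_T=Y^{r'}_T$. For large $r,r'$ this gives
\[
\E|Y^r_\theta-Y^{r'}_\theta|\le2\eps'+2\E\big[\Xi\ind_{\{\sup_s|X_s|>R\}}\big]+\frac1{u_0}\E\int_t^T|Y_s^r-Y_s^{r'}|ds .
\]
Hence $\sup_\theta\E|Y^r_\theta-Y^{r'}_\theta|\to0$. Taking for $\theta$ the first time at which $|Y^r-Y^{r'}|$ reaches a given level, we see that $(Y^r)$ is Cauchy for uniform convergence in probability. By domination, $\E\sup_s|Y^r_s-\bar Y_s|^2\to0$ for a continuous adapted process $\bar Y$.

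This process takes its values in $\cD(s,X_s)$ by Lemma \ref{constr}. It satisfies $\bar Y_t=\bar v(t,x)$, $\bar Y_T=h(X_T)$, and $\bar Y_s=\bar v(s,X_s)$ for a.e.\ $(s,\omega)$. The process $\ul Y$ is constructed in the same way. Finally $\bar Y\ge\ul Y$ by (\ref{limits}) and continuity.
\end{proof}

\end{document}
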